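# Short proofs of the collision estimates for diffusion and Ornstein–Uhlenbeck particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** G. Li determined the asymptotic law of the time and place at which two small particles collide. We prove his estimate for diffusions by applying Itô's formula to a truncated Newtonian potential. The proof uses no heat-kernel estimates and needs only measurable coefficients. It gives the error bound Li states in dimensions 3 and 4. In higher dimensions that bound needs one more term, which we identify and show to be necessary. We also give short proofs of his two collision theorems for Ornstein–Uhlenbeck particles, under weaker hypotheses.

## 1. Known and new results

Throughout, $d\ge3$ and $R\ge1$. Two particles follow paths $X^1,X^2$ in $\mathbb R^d$, starting from $x_1\neq x_2$. The sum of their radii is $\rho$. Their centre of mass $\bar X$ is a fixed convex combination of $X^1$ and $X^2$. Put
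$$Z=X^1-X^2,\qquad \ell=|x_1-x_2|,\qquad T=\inf\{t\ge0:|Z_t|\le\rho\}.$$
A *test function* is a bounded Borel function $g$ on $[0,\infty)\times\mathbb R^d$ that vanishes for $t\ge R$. We set $g(T,\bar X_T)=0$ if $T=\infty$. We write $\|\cdot\|$ for the supremum norm and
$$\phi_g(\epsilon)=\sup\{|g(s,z)-g(t,x)|:\ |s-t|\le\epsilon^2,\ |z-x|\le\epsilon\}.$$
Finally,
$$c_d=\Big(\int_0^\infty(2\pi t)^{-d/2}e^{-1/(2t)}\,dt\Big)^{-1}=\frac{d-2}{2}\,|\mathbb S^{d-1}|.$$

### 1.1 Diffusions

Let $X^1,X^2$ be independent weak solutions of
$$dX^i_t=\sqrt{a_i(X^i_t)}\,dB^i_t+b_i(X^i_t)\,dt,$$
where $a_i:\mathbb R^d\to[R^{-1},R]$ and $b_i:\mathbb R^d\to\mathbb R^d$ are Borel, and $|b_i|\le R$. Put $a=a_1+a_2$ and $\|b\|=\|b_1\|+\|b_2\|$. Let $p_i(t,\cdot)$ be the density of $X^i_t$, which exists for almost every $t$ by Lemma 4. Define
$$I(g)=c_d\int_0^R\!\!\int_{\mathbb R^d}a\,p_1p_2\,g\,dz\,dt,\qquad \mathcal E=\big|\rho^{2-d}\,\mathbb E g(T,\bar X_T)-I(g)\big|.$$

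Norris [5] proved that $\mathcal E\to0$ as $\rho\to0$ when $g$ is uniformly continuous, the $a_i$ are constant and $b_i=0$. Li's main theorem [4, Theorem 2.1] extends this to Hölder continuous $a_i$ and bounded measurable $b_i$. It states that, for $2\rho\le\epsilon\le1$,
$$\mathcal E\le C(d,R)\big[(\rho/\epsilon)^{d-2}\|g\|+\epsilon^2+\phi_g(\epsilon)\big]\ell^{2-d}.\tag{L}$$
Li writes $\rho=rN^{-1/(d-2)}$ with $r\in[2/R,2R]$ and multiplies through by $r^{d-2}$, which only changes the constant. His proof treats particles that do not overlap initially, and it yields $\epsilon\|g\|$ in place of $\epsilon^2$. I know of no later proof.

**Theorem 1.** *There is $C=C(d,R)$ such that, whenever $0<2\rho\le\epsilon\le1$ and $\ell\ge\rho$, every test function satisfies*
$$\mathcal E\le C\Big[(\rho/\epsilon)^{d-2}\|g\|+\phi_g(\epsilon)+\mathbf 1_{\{d\ge5\}}\,\rho\,\|b\|\,\|g\|\Big]\ell^{2-d}.$$
*In particular, taking $\epsilon=\sqrt\rho$ shows that $\mathcal E\to0$ as $\rho\to0$ for uniformly continuous $g$.*

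This gives (L) if $d\in\{3,4\}$ or if there is no drift. In every dimension it improves on the bound that Li's proof yields. Section 3 shows that (L) is false in the two remaining cases: $d\ge5$ with drift, and $\ell<\rho$.

### 1.2 Ornstein–Uhlenbeck particles

Fix $\sigma_i,\tau_i>0$ and independent Brownian motions $B^1,B^2$. Let
$$dV^i_t=N\sigma_i\,dB^i_t-N\tau_iV^i_t\,dt,\qquad dX^i_t=V^i_t\,dt,\qquad V^i_0=0,\quad X^i_0=x_i.$$
Here $p_i(t,\cdot)$ denotes the density of $W^i_t=x_i+(\sigma_i/\tau_i)B^i_t$, and $J(g)=\int_0^R\int p_1p_2\,g\,dz\,dt$.

**Theorem 2.** *Let $g$ be a uniformly continuous test function, and let $\rho=\rho_N\to0$ as $N\to\infty$.*

*(a) If $N\rho^2\to0$, then*
$$N^{-1/2}\rho^{1-d}\,\mathbb E g(T,\bar X_T)\to\frac{\pi^{(d-1)/2}}{\Gamma(d/2)}\Big(\frac{\sigma_1^2}{\tau_1}+\frac{\sigma_2^2}{\tau_2}\Big)^{1/2}J(g).$$

*(b) If $N\rho^2/\log N\to\infty$, then*
$$\rho^{2-d}\,\mathbb E g(T,\bar X_T)\to c_d\Big(\frac{\sigma_1^2}{\tau_1^2}+\frac{\sigma_2^2}{\tau_2^2}\Big)J(g).$$

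This contains [4, Theorems 2.3 and 2.4]. Those theorems assume $\rho<N^{-\alpha}$ with $\alpha>1/2$ in (a), and $\rho>N^{-\alpha}$ with $\alpha<1/2$ in (b). They also require $g$ to vanish near $t=0$. The results of [4] on coagulation equations are a separate matter and are not treated here.

### 1.3 What is simpler

Li's proof for diffusions uses:

- two-sided Gaussian bounds and Hölder continuity for the $p_i$;
- a random time change;
- an extension of the Qian–Zheng density bounds [6] to adapted drifts;
- a Hölder estimate for the density of the time-changed process.

We use none of these. Our a priori bounds all come from the explicit Laplacian (1) below, and one further application of Itô's formula gives the theorem.

For Theorem 2(a), Li discretises time using four auxiliary exponents and estimates recollisions in four ranges of time lags. We count entrances into the ball exactly and remove recollisions by dominated convergence.

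The tools are classical. Applying Itô's formula to a regularised potential is the idea behind Tanaka formulas for collision local times [1]. Hammond and Rezakhanlou [3] use a potential of the separation times a slowly varying function in their work on Brownian coagulation. The counting identity is the Kac–Rice formula (see [2]), of which we need only the elementary version for almost every level. In Theorem 2(b) we keep Li's comparison of $X^i$ with $W^i$.

## 2. Proof of Theorem 1

In this section $c$ and $C$ denote positive constants depending only on $d$ and $R$, and on $q$ in Lemma 3(a). The space-time generator of the pair is
$$\mathcal L=\partial_t+\tfrac12a_1(x)\Delta_x+\tfrac12a_2(y)\Delta_y+b_1(x)\cdot\nabla_x+b_2(y)\cdot\nabla_y .$$
On functions of $z=x-y$ it acts as $\frac12\alpha\Delta+\beta\cdot\nabla$, where
$$\alpha=a_1(x)+a_2(y)\in[2/R,2R],\qquad \beta=b_1(x)-b_2(y).$$
We write $\alpha_t$ for the value of $\alpha$ at $(X^1_t,X^2_t)$.

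For $0<\delta\le1$ let $w(z)=(|z|^2+\delta^2)^{1/2}$. For $q>0$, differentiation gives
$$|\nabla w^{-q}|\le qw^{-q-1},\qquad \Delta w^{-q}=-q\,w^{-q-4}\big[(d-2-q)|z|^2+d\delta^2\big].\tag{1}$$
In particular,
$$k_\delta:=-\tfrac12\Delta w^{2-d}=\tfrac12d(d-2)\,\delta^2w^{-d-2}.$$
We have $k_\delta(z)=\delta^{-d}k_1(z/\delta)$, and $\int k_\delta=c_d$ by the divergence theorem. Thus $k_\delta/c_d$ is an approximate identity as $\delta\to0$, and it tends to zero uniformly away from the origin.

Fix a smooth function $\chi$ with $\mathbf 1_{\{|z|\le1/2\}}\le\chi\le\mathbf 1_{\{|z|\le1\}}$.

**Lemma 3.** *Let $S\le S'\le R$ be stopping times, and let $\mathbb E_S$ denote conditional expectation given the past up to $S$. For all starting points, equal or not:*

*(a) $\mathbb E_S\int_S^{R}w(Z_t)^{-q-2}\,dt\le Cw(Z_S)^{-q}$ for $0<q<d-2$;*

*(b) $\mathbb E_S\big[w(Z_{S'})^{2-d}+\int_S^{S'}k_\delta(Z_t)\,dt\big]\le Cw(Z_S)^{2-d}$;*

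*(c) $\mathbb E\int_0^Rt^d\,k_\delta(Z_t)\,dt\le C$.*

*Proof.* Suppose that $\Phi\ge0$ is smooth, $f\ge0$, and $\mathcal L\Phi\le C\Phi-f$. By Itô's formula,
$$e^{-Ct}\Phi(Z_t)+\int_0^te^{-Cs}f(Z_s)\,ds$$
is a supermartingale. So (a) and (b) follow by optional stopping once we exhibit suitable functions $\Phi$.

For (a), take $\Phi=w^{-q}$. By (1) and Young's inequality,
$$\mathcal L\Phi\le-2cw^{-q-2}+Cw^{-q-1}\le C'\Phi-cw^{-q-2}.$$

For (b), take $\Phi=w^{2-d}+\chi w^{5/2-d}$, so that $w^{2-d}\le\Phi\le3w^{2-d}$. The second term is there to absorb the drift. Where $w\le1/2$, (1) gives
$$\mathcal L\Phi\le-\alpha k_\delta-2cw^{1/2-d}+Cw^{1-d},$$
and $Cw^{1-d}\le cw^{1/2-d}+C'w^{2-d}$. Where $w\ge1/2$, each of $|\mathcal L\Phi|$, $k_\delta$ and $w^{1/2-d}$ is at most $Cw^{2-d}$. Hence, everywhere,
$$\mathcal L\Phi\le C\Phi-c\,(k_\delta+w^{1/2-d}).$$

For (c), the last inequality gives, for $t\le R$,
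$$\mathcal L(t^d\Phi)+ct^dk_\delta\le t^{d-1}w^{2-d}\big(C-ct\,w^{-3/2}\big).$$
The right side is nonpositive unless $w\ge(ct/C)^{2/3}$. In that case it is at most $C't^{\,d-1-2(d-2)/3}\le C''$. Now apply Itô's formula to $t^d\Phi$, which is nonnegative and vanishes at $t=0$. ∎

Taking $S=0$, $S'=T\wedge R$ and $\delta\to0$ in (b) gives
$$\mathbb P(T<R)\le C\rho^{d-2}\ell^{2-d}.\tag{2}$$

**Lemma 4.** *The densities $p_i(t,\cdot)$ exist for almost every $t\le R$, and $\int_0^R\int p_1p_2\,dz\,dt\le C\ell^{2-d}$. For every bounded Borel function $h$,*
$$\lim_{\delta\to0}\mathbb E\int_0^R\alpha_t\,h(t,X^1_t)\,k_\delta(Z_t)\,dt=I(h).$$

*Proof.* Let $\mu_t$ be the law of $X^i_t$, and let $\psi_\delta$ be the uniform probability density on $\{|z|\le\delta\}$. Then $\psi_\delta*\psi_\delta\le Ck_\delta$. Apply Lemma 3(c) to $X^i$ and an independent copy $\tilde X^i$:
$$\int_0^Rt^d\|\mu_t*\psi_\delta\|_{L^2}^2\,dt=\mathbb E\int_0^Rt^d\,(\psi_\delta*\psi_\delta)(X^i_t-\tilde X^i_t)\,dt\le C.$$
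Let $\delta\to0$. By weak compactness, $\mu_t(dz)\,dt$ has a density $p_i$, which lies in $L^2([s,R]\times\mathbb R^d)$ for every $s>0$.

Approximate identities converge in $L^2$. So, by independence,
$$\begin{aligned}\mathbb E\int_s^R\alpha_t\,h(t,X^1_t)\,k_\delta(Z_t)\,dt&=\int_s^R\!\!\int hp_1\big[a_1\,(k_\delta*p_2)+k_\delta*(a_2p_2)\big]\,dz\,dt\\&\longrightarrow c_d\int_s^R\!\!\int a\,p_1p_2\,h\,dz\,dt.\end{aligned}$$
Taking $h=1$, using Lemma 3(b) and letting $s\to0$ gives the bound on $\iint p_1p_2$.

It remains to discard the interval $[0,s]$. Let $S>0$ be the first time at which $|Z|\le\ell/2$. Before $S$, $k_\delta(Z_t)\to0$ uniformly. Hence, by Lemma 3(b),
$$\limsup_{\delta\to0}\mathbb E\int_0^sk_\delta(Z_t)\,dt\le C\ell^{2-d}\,\mathbb P(S<s),$$
and this tends to $0$ with $s$. ∎

**Proof of Theorem 1.** Write $\phi=\phi_g(\epsilon)$.

*Step 1: smoothing.* Fix a smooth probability density $\vartheta$ with compact support in $(0,1)\times\{|y|<1\}$, and put
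$$h(t,x)=\iint g(t+\epsilon^2s,\,x+\epsilon y)\,\vartheta(s,y)\,ds\,dy.$$
Then $h(R,\cdot)=0$, $\|h\|\le\|g\|$ and $\|h-g\|\le\phi$. The derivatives of $\vartheta$ integrate to zero, so
$$|\nabla h|\le C\phi/\epsilon,\qquad|\mathcal Lh|\le C\phi/\epsilon^2.$$
Also $|g(T,\bar X_T)-h(T,X^1_T)|\le2\phi\,\mathbf 1_{\{T<R\}}$. By (2) and Lemma 4,
$$\mathcal E\le\mathcal E'+C\phi\,\ell^{2-d},\qquad\text{where }\ \mathcal E'=\big|\rho^{2-d}\,\mathbb Eh(T,X^1_T)-I(h)\big|.$$

*Step 2: Itô's formula.* Put
$$\Psi(z)=\chi(z/\epsilon)\,w(z)^{2-d},\qquad F(t,x,y)=h(t,x)\,\Psi(x-y).$$
Then
$$\mathcal LF=\tfrac12\alpha h\,\Delta\Psi+(h\beta+a_1\nabla h)\cdot\nabla\Psi+\Psi\,\mathcal Lh.$$
The function $\Psi$ is supported in $\{|z|\le\epsilon\}$. There, uniformly in $\delta$,
$$\Psi\le\epsilon|z|^{1-d},\qquad|\nabla\Psi|\le C|z|^{1-d},\qquad\big|\tfrac12\Delta\Psi+\chi(z/\epsilon)k_\delta\big|\le C\epsilon^{-d}.$$
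Therefore $|\mathcal LF+\alpha h\,\chi(z/\epsilon)k_\delta|\le CQ(z)$, where
$$Q(z)=\Big[\|g\|\,\epsilon^{-d}+\big(\phi/\epsilon+\|b\|\|g\|\big)|z|^{1-d}\Big]\mathbf 1_{\{|z|\le\epsilon\}}.$$

On $\{T<R\}$ we have $|Z_T|=\rho\le\epsilon/2$, and $F$ vanishes at time $R$. Itô's formula between $T\wedge R$ and $R$ gives
$$(\rho^2+\delta^2)^{1-d/2}\,\mathbb Eh(T,X^1_T)=-\mathbb E\int_{T\wedge R}^R\mathcal LF(t,X^1_t,X^2_t)\,dt.$$
Let $\delta\to0$. Since $k_\delta\to0$ uniformly on $\{|z|\ge\rho\}$, in the term containing $k_\delta$ we may drop the cutoff and extend the time integral to $[0,R]$. By Lemma 4 that term tends to $I(h)$. Thus
$$\mathcal E'\le C\,\mathbb E\int_{T\wedge R}^RQ(Z_t)\,dt.\tag{3}$$

*Step 3: the remainder.* Take $q=\max(\frac12,d-3)$. Apply Lemma 3(a) twice, first with $\delta=\epsilon$ and then with $\delta\to0$. On $\{T<R\}$ this gives
$$\mathbb E_T\int_T^R\mathbf 1_{\{|Z_t|\le\epsilon\}}\,dt\le C\epsilon^2$$
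and
$$\mathbb E_T\int_T^R|Z_t|^{1-d}\,\mathbf 1_{\{|Z_t|\le\epsilon\}}\,dt\le C\epsilon^{q+3-d}\rho^{-q}=C\theta\rho^{2-d},$$
where $\theta=\sqrt{\rho\epsilon}$ if $d=3$ and $\theta=\rho$ if $d\ge4$. Insert these bounds in (3), and use (2) and $\theta\le\epsilon$:
$$\mathcal E'\le C\big[(\rho/\epsilon)^{d-2}\|g\|+\phi+\theta\|b\|\|g\|\big]\ell^{2-d}.$$
This proves the theorem for $d\ge5$.

For $d=3,4$, the number $\theta$ is the geometric mean of $(\rho/\epsilon)^{d-2}$ and $\epsilon^2$, so it is at most their sum. Moreover $\epsilon^2\|g\|\le(R+1)\phi$, because $g$ vanishes after $\lceil R/\epsilon^2\rceil$ time steps of length $\epsilon^2$. The term $\theta\|b\|\|g\|$ is therefore absorbed by the other two. ∎

## 3. The two corrections to (L) are necessary

Take $R=2$, $a_1=a_2=\frac12$ and $g(t,x)=(1-t)^+$. Then $\|g\|=1$ and $\phi_g(\epsilon)=\epsilon^2$. For small $\rho$ choose $\epsilon=\rho^{1-2/d}$. The bracket in (L) then equals $3\rho^{2-4/d}$.

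Let $n$ be a unit vector, and take $x_1-x_2=\ell n$, $b_1\equiv\pm n$ and $b_2=0$. Then $Z$ is a Brownian motion with drift $\pm n$, and $\int p_1p_2\,dz$ is the density of $Z_t$ at $0$. Hence $I(g)=e^{\mp\ell}M(\ell)$, where
$$M(\ell)=c_d\int_0^1(1-t)(2\pi t)^{-d/2}e^{-\ell^2/(2t)-t/2}\,dt.$$
Restricting the integral to $[\ell^2,2\ell^2]$ shows that $M(\ell)\ge c\,\ell^{2-d}$ for $\ell\le\frac12$.

**The drift term.** Let $\ell=\rho$. Then $\mathbb Eg(T,\bar X_T)=1$ for both signs, while the two values of $I(g)$ differ by $2M(\rho)\sinh\rho$. So for one of the signs,
$$\mathcal E\ge c\rho\,\ell^{2-d}.$$
The same holds for $\ell$ slightly larger than $\rho$, because $T\to0$ in probability as $\ell\downarrow\rho$. For $d\ge5$ we have $\rho^{2-4/d}=o(\rho)$. Thus (L) fails, and the factor $\rho$ in the last term of Theorem 1 cannot be replaced by $o(\rho)$.

**Initial overlap.** Fix $\rho$ and let $\ell\to0$. Then $T=0$, and $\liminf\ell^{d-2}\mathcal E\ge c$ with $c$ independent of $\rho$. For small $\rho$ this contradicts (L), in every dimension. When $\ell<\rho$, Theorem 1 applies with $\rho$ replaced by $\ell$.

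## 4. Proof of Theorem 2

Constants may now depend on all the fixed data, but not on $N$. We use two facts that follow directly from the equations. First,
$$X^i_t=W^i_t-\frac{V^i_t}{N\tau_i},\qquad V^i_t=N\sigma_i\int_0^te^{-N\tau_i(t-s)}\,dB^i_s.\tag{4}$$
Second, the rescaled velocities $U^i_s=N^{-1/2}V^i_{s/N}$ solve equations that do not involve $N$:
$$dU^i_s=\sigma_i\,d\tilde B^i_s-\tau_iU^i_s\,ds,\tag{5}$$
where $\tilde B^1,\tilde B^2$ are independent Brownian motions.

### 4.1 Part (a)

We need one Gaussian inequality. Let $(Y,H)$ be jointly Gaussian, where $Y$ has law $\mathcal N(m,\lambda\,\mathrm{Id})$ on $\mathbb R^d$ and density $\gamma$. Then
$$\gamma(y)\,\mathbb E\big[\,|H|\ \big|\ Y=y\big]\le C\,(\mathbb E|H|^2)^{1/2}\,\lambda^{-d/2}e^{-|y-m|^2/(4\lambda)}.\tag{6}$$
To see this, put $\xi=(Y-m)/\sqrt\lambda$ and write $H=H'+A\xi$, with $A$ a matrix and $H'$ independent of $\xi$. Both $\mathbb E|H'|$ and the norm of $A$ are at most $(\mathbb E|H|^2)^{1/2}$. So $\mathbb E[\,|H|\mid\xi]\le(\mathbb E|H|^2)^{1/2}(1+|\xi|)$, which gives (6).

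*Step 1: a separating pair does not return.* Under $\mathbb P_u$, start (5) from $u=(u_1,u_2)$, and put $Y_s=\int_0^s(U^1_r-U^2_r)\,dr$. For $\eta>0$ and a unit vector $n$, let
$$\Pi(\eta,n,u)=\mathbb P_u\big(|\eta n+Y_s|\le\eta\text{ for some }s>0\big).$$
We claim that
$$\Pi(\eta,n,u)\to0\ \text{ as }\eta\to0,\qquad\text{whenever }(u_1-u_2)\cdot n>0.\tag{7}$$

Fix $s_0>0$. The coordinates of $Y_s$ are independent, each with variance
$$\sum_i(\sigma_i/\tau_i)^2\int_0^s(1-e^{-\tau_ir})^2\,dr.$$
For $s\ge s_0$ this is at least a constant multiple of $s$. Also $\mathbb E_u|\dot Y_s|^2$ is bounded in $s$. By (6),
$$\mathbb E_u\int_{s_0}^\infty\frac{|\dot Y_s|}{|Y_s|}\,\mathbf 1_{\{0<|Y_s|<1\}}\,ds\le C(s_0,u)\int_{s_0}^\infty s^{-d/2}\,ds\int_{|y|<1}\frac{dy}{|y|}<\infty.$$
The integral on the left bounds the increase of $\log^+(1/|Y_s|)$ after time $s_0$, and $Y_{s_0}\ne0$ almost surely. So, almost surely, $\inf_{s\ge s_0}|Y_s|>0$ for every rational $s_0>0$.

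Since $\dot Y_0\cdot n>0$, there is a random rational $s_0>0$ such that $Y_s\cdot n>0$ on $(0,s_0]$. On that interval $|\eta n+Y_s|>\eta$ for every $\eta$. The same inequality holds on $[s_0,\infty)$ once $2\eta<\inf_{s\ge s_0}|Y_s|$. This proves (7).

*Step 2: counting entrances.* Let $\gamma_t$ be the density of $Z_t$, and put
$$\mathbf u_t=N^{-1/2}(V^1_t,V^2_t),\qquad v_t=N^{-1/2}(V^1_t-V^2_t),\qquad n_t=Z_t/|Z_t|.$$
Away from its zeros, $|Z_t|$ is $C^1$ with derivative $\sqrt N\,v_t\cdot n_t$. Let $f_t$ be a bounded measurable process and $A\subset(0,\ell)$ a Borel set. The change of variables $r=|Z_t|$ gives
$$\int_A\ \sum_{t\le R:\,|Z_t|=r}f_t\;dr=\sqrt N\int_0^Rf_t\,|v_t\cdot n_t|\,\mathbf 1_{\{|Z_t|\in A\}}\,dt.$$
Take expectations and use polar coordinates. For almost every $r<\ell$,
$$\mathbb E\sum_{t\le R:\,|Z_t|=r}f_t=\sqrt N\,r^{d-1}\int_0^R\!\!\int_{\mathbb S^{d-1}}\gamma_t(rn)\,\mathbb E\big[f_t\,|v_t\cdot n|\ \big|\ Z_t=rn\big]\,dn\,dt.\tag{8}$$

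By Sard's lemma and Fubini's theorem, for almost every $r$ the path is almost surely never tangent to the sphere of radius $r$. Entrances and exits then alternate, starting with the first entrance $T_r$. Each later entrance follows an exit after which $Z$ returns to the ball. Hence
$$\Big|g(T_r,\bar X_{T_r})-\sum_{\text{entrances }t\le R}g(t,\bar X_t)\Big|\le\|g\|\cdot\#\{\text{exits }t\le R\text{ followed by a return}\}.$$
By (5) and the Markov property at a fixed time $t$, the conditional probability that $|Z_s|\le|Z_t|$ for some $s>t$ is $\Pi(\sqrt N|Z_t|,n_t,\mathbf u_t)$. Applying (8) to the entrances and to these exits gives, for almost every $r<\ell$,
$$\big|N^{-1/2}r^{1-d}\,\mathbb Eg(T_r,\bar X_{T_r})-\mathrm{In}_N(r)\big|\le\|g\|\,\mathrm{Ret}_N(r),\tag{9}$$
where
$$\mathrm{In}_N(r)=\int_0^R\!\!\int_{\mathbb S^{d-1}}\gamma_t(rn)\,\mathbb E\big[g(t,\bar X_t)\,(v_t\cdot n)^-\ \big|\ Z_t=rn\big]\,dn\,dt,$$
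$$\mathrm{Ret}_N(r)=\int_0^R\!\!\int_{\mathbb S^{d-1}}\gamma_t(rn)\,\mathbb E\big[\Pi(r\sqrt N,n,\mathbf u_t)\,(v_t\cdot n)^+\ \big|\ Z_t=rn\big]\,dn\,dt.$$

As $r\downarrow\rho$ we have $T_r\uparrow T_\rho$, so $\mathbb Eg(T_r,\bar X_{T_r})$ is right-continuous in $r$. We can therefore choose $r\in(\rho_N,2\rho_N)$ at which (9) holds and the normalised expectation differs from its value at $\rho_N$ by less than $1/N$. So we may assume that (9) holds at $r=\rho_N$.

*Step 3: the limit.* The mean of $Z_t$ is $x_1-x_2$, and $\mathbb E|v_t|^2\le C$. Once $\rho\le\ell/2$, (6) bounds the integrands of $\mathrm{In}_N(\rho)$ and $\mathrm{Ret}_N(\rho)$ by
$$C\sup_{\lambda>0}\lambda^{-d/2}e^{-\ell^2/(16\lambda)}<\infty.$$
So it suffices to find their limits for fixed $t>0$ and $n$.

By (4), the Gaussian vector $(X^1_t,X^2_t,\mathbf u_t)$ has constant mean, and its covariance converges to a nondegenerate diagonal matrix. In the limit, the positions have densities $p_i(t,\cdot)$ and the rescaled velocities have laws $\mathcal N(0,\frac{\sigma_i^2}{2\tau_i}\mathrm{Id})$. The joint density evaluated at $(x,x-\rho n,u)$ therefore converges pointwise in $(x,u)$. For large $N$ it is dominated by a fixed Gaussian function of $(x,u)$.

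Since $\rho\sqrt N\to0$, dominated convergence and (7) give $\mathrm{Ret}_N(\rho)\to0$.

Put $\Sigma=\sigma_1^2/\tau_1+\sigma_2^2/\tau_2$. In the limit, $v_t\cdot n$ is a centred normal variable of variance $\Sigma/2$, so its negative part has mean $\sqrt{\Sigma/(4\pi)}$. Dominated convergence gives
$$\mathrm{In}_N(\rho)\to|\mathbb S^{d-1}|\sqrt{\frac{\Sigma}{4\pi}}\;J(g)=\frac{\pi^{(d-1)/2}}{\Gamma(d/2)}\sqrt\Sigma\;J(g).$$
Together with (9), this proves (a). ∎

### 4.2 Part (b)

Enlarge $R$ so that Theorem 1 applies to $W^1,W^2$, and let $\bar W$ be their centre of mass. Fix $\kappa\in(0,1)$ and take $N$ large. Let $S_\pm$ be the first time at which $|W^1-W^2|\le(1\pm\kappa)\rho$.

Let $D$ be the event that $\sum_i|X^i_t-W^i_t|>\kappa\rho$ for some $t\le R+1$. By (4),
$$|X^i_t-W^i_t|=\frac{|U^i_{Nt}|}{\tau_i\sqrt N}.$$
The supremum of $|U^i|$ over a unit time interval has Gaussian tails, uniformly in the interval. A union bound and the hypothesis on $\rho$ give
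$$\mathbb P(D)\le CNe^{-c\kappa^2N\rho^2}=o(\rho^{d-2}).$$

Let $G$ be the event on which all of the following hold:

- $S_+<R$;
- $S_-\le S_++\kappa\rho^2$;
- each $W^i$ stays within distance $\rho$ of $W^i_{S_+}$ during $[S_+,S_++\kappa\rho^2]$.

By the strong Markov property, rotation invariance and scaling, $\omega(\kappa)=\mathbb P(G^c\mid S_+<R)$ does not depend on $N$. It tends to $0$ with $\kappa$, because the Brownian scale $\sqrt\kappa\,\rho$ is large compared with the gap $2\kappa\rho$ between the spheres and small compared with $\rho$.

Outside $D$, $S_+\ge R$ implies $T\ge R$. On $G\setminus D$ we have $S_+\le T\le S_-$ and $|\bar X_T-\bar W_{S_+}|\le2\rho$. Hence
$$\big|\mathbb Eg(T,\bar X_T)-\mathbb Eg(S_+,\bar W_{S_+})\big|\le2\|g\|\,\mathbb P(D)+\big(\phi_g(2\rho)+2\|g\|\,\omega(\kappa)\big)\,\mathbb P(S_+<R).$$
By (2), $\mathbb P(S_+<R)\le C\rho^{d-2}$ with $C$ independent of $\kappa$. By Theorem 1,
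$$\rho^{2-d}\,\mathbb Eg(S_+,\bar W_{S_+})\to(1+\kappa)^{d-2}\,c_d\Big(\frac{\sigma_1^2}{\tau_1^2}+\frac{\sigma_2^2}{\tau_2^2}\Big)J(g).$$
Multiply the preceding inequality by $\rho^{2-d}$, let $N\to\infty$, and then let $\kappa\to0$. ∎

## References

1. M. T. Barlow, S. N. Evans and E. A. Perkins, *Collision local times and measure-valued processes*, Canad. J. Math. 43 (1991), 897–938.
2. C. Berzin, A. Latour and J. León, *Kac–Rice formula: a contemporary overview of the main results and applications*, arXiv:2205.08742.
3. A. Hammond and F. Rezakhanlou, *The kinetic limit of a system of coagulating Brownian particles*, Arch. Ration. Mech. Anal. 185 (2007), 1–67.
4. G. Li, *A collision-time estimate for diffusion and Ornstein–Uhlenbeck particles*, arXiv:1412.5645 (also listed as *Effects of microscopic dynamics on Brownian coagulation*).
5. J. R. Norris, *Brownian coagulation*, Commun. Math. Sci. 2 (2004), suppl. 1, 93–101.
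6. Z. Qian and W. Zheng, *Sharp bounds for transition probability densities of a class of diffusions*, C. R. Math. Acad. Sci. Paris 335 (2002), 953–957.
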